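\documentclass[11pt,reqno,a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,amsthm,enumerate,hyperref}
\usepackage[margin=2.7cm]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Prob}{\mathcal{P}}
\newcommand{\Ball}{\mathbb{B}}
\newcommand{\Code}{\mathcal{C}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\negl}{\mathrm{negl}}
\newcommand{\sca}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sgn}{sgn}
\begin{document}

\title[Stability and instability of the Brownian transport map]
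{Stability and instability\\ of the Brownian transport map}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Brownian transport map turns a Brownian path into a sample from a target measure; it is the noise-to-sample map of an ideal denoising diffusion model. We prove that it is H\"older continuous in the target, for arbitrary probability measures on the unit ball of $\R^d$ and the Wasserstein distance, with an exponent of order $d^{-1/2}$. In this generality only continuity was known. We also show that in high dimension the map is exponentially less stable than the Brenier map: two targets at distance $\exp(-d^{c})$ can produce, from the same noise, samples at distance of order one. The first result follows from an exponential moment bound for the covariance in stochastic localization. The second uses wiretap codes to chain together many amplification steps.
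\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and main results}

\subsection{Motivation and setting}

\subsubsection{Stability of transport maps}
A sampler for a probability measure $\mu$ is a map which pushes a fixed source of noise forward to $\mu$. Since $\mu$ is usually known only approximately, one wants to bound the change of this map by the change of $\mu$. For the Brenier map of optimal transport there is now a precise answer, which requires no regularity of the targets. For instance, if the source is the standard Gaussian measure $\gamma$ on $\R^d$ and $\mu,\nu$ are supported in the unit ball, then by \cite{WW} the Brenier maps satisfy
\begin{equation}\label{e:brenier}
\|T_\mu-T_\nu\|_{L^2(\gamma)}\leq 17\,d^{2/3}\,W_2(\mu,\nu)^{1/3}.
\end{equation}

The same problem was raised in \cite{CPZ} for other constructions of transport maps, in particular those behind diffusion models. There it has an experimental counterpart: independently trained models often return nearly the same image when they receive the same noise \cite{GVSPM,WZP}. This paper treats the stochastic sampler, whose exact version is the Brownian transport map. We answer two questions. Does this map satisfy a H\"older stability estimate for arbitrary bounded targets? If so, can the estimate resemble \eqref{e:brenier}, with a fixed exponent and a constant polynomial in $d$? The answers are respectively yes and no.

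\subsubsection{The Brownian transport map}
Let $\mu$ be a compactly supported probability measure on $\R^d$. For $t\geq0$ and $\theta\in\R^d$, define the probability measure
\begin{equation}\label{e:tilt}
\dd\mu_{t,\theta}(x)\ \propto\ \exp\Bigl(\sca{\theta}{x}-\frac t2|x|^2\Bigr)\dd\mu(x),
\end{equation}
and let $a_\mu(t,\theta)$ be its mean and $A_\mu(t,\theta)$ its covariance matrix. We fix a standard Brownian motion $B$ in $\R^d$, with filtration $(\F_t)$. Since $a_\mu$ is bounded and Lipschitz in $\theta$, the equation
\begin{equation}\label{e:sde}
\dd\theta_t=a_\mu(t,\theta_t)\,\dd t+\dd B_t
\end{equation}
has a unique strong solution $\theta^\mu$ with $\theta^\mu_0=0$. The limit
\[
X_\mu:=\lim_{t\to\infty}\theta^\mu_t/t
\]
exists almost surely and has law $\mu$, see Theorem \ref{t:filter}. As a function of $B$, the vector $X_\mu$ is the \emph{Brownian transport map} of Mikulincer and Shenfeld \cite{MS}. Indeed, $(1-r)\theta^\mu_{r/(1-r)}$, $r\in[0,1)$, is the F\"ollmer process \cite{Fol} of $\mu$, driven by a Brownian motion obtained from $B$ by a transformation which does not depend on $\mu$. Equation \eqref{e:sde} is also Eldan's stochastic localization \cite{Eld}, and a deterministic change of variables turns it into the reverse equation of a denoising diffusion model \cite{Mon}.

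\subsection{Main results}
We write $\Prob(\Ball^d)$ for the set of probability measures on the closed unit ball of $\R^d$. In all statements, $X_\mu$ and $X_\nu$ are built from the same Brownian motion.

\begin{theorem}[Stability]\label{t:stab}
For every $d\geq1$ and all $\mu,\nu\in\Prob(\Ball^d)$,
\begin{equation}\label{e:stab}
\|X_\mu-X_\nu\|_{L^2}\leq 21\sqrt d\;W_2(\mu,\nu)^{\frac1{10\sqrt d+3}}.
\end{equation}
\end{theorem}

The left-hand side is at least $W_2(\mu,\nu)$, so $\mu\mapsto X_\mu$ is a bi-H\"older embedding of $(\Prob(\Ball^d),W_2)$ into a Hilbert space. Our second result shows that the deterioration of \eqref{e:stab} in high dimension is a property of the map itself.

\begin{theorem}[Instability]\label{t:instab}
For every sufficiently large $d$, there exist $\mu,\nu\in\Prob(\Ball^d)$ such that
\begin{equation}\label{e:close}
W_2(\mu,\nu)\leq e^{-d^{1/27}},\qquad \Bigl\|\frac{\dd\nu}{\dd\mu}-1\Bigr\|_{L^\infty(\mu)}\leq e^{-d^{1/27}},
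\end{equation}
and nevertheless
\begin{equation}\label{e:far}
\P\bigl(|X_\mu-X_\nu|\geq 1/5\bigr)\geq 1-d^{-1/27}.
\end{equation}
\end{theorem}

In this example $\nu$ is an exponential tilt of $\mu$. By the second bound in \eqref{e:close}, the drifts $a_\mu$ and $a_\nu$ are exponentially close uniformly in $(t,\theta)$. Hence even a uniform, inverse polynomial bound on the difference between the drifts of two diffusion samplers does not ensure that they give similar outputs from the same noise.

Together, the two theorems show that the number of digits to which the target must be known is polynomial in $d$. For the Brenier map it is $O(\log d)$, by \eqref{e:brenier}.

\begin{corollary}[Required precision]\label{c:precision}
Let $w_d$ be the supremum of those $w$ such that $\|X_\mu-X_\nu\|_{L^2}\leq1/10$ whenever $\mu,\nu\in\Prob(\Ball^d)$ and $W_2(\mu,\nu)\leq w$. For large $d$,
\[
d^{1/27}\leq\log(1/w_d)\leq C\sqrt d\,\log d .
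\]
Moreover, for large $d$, an estimate $\|X_\mu-X_\nu\|_{L^2}\leq C_dW_2(\mu,\nu)^{\alpha_d}$ with $\alpha_d>0$ can hold on $\Prob(\Ball^d)$ only if $\alpha_d\leq d^{-1/27}\log(10\,C_d)$.
\end{corollary}

We do not determine the correct power of $d$ in Corollary \ref{c:precision}, and the value $1/27$ has not been optimized. Note also that Theorem \ref{t:instab} constrains the exponent and the constant jointly. The best exponent in a fixed dimension, when an arbitrary constant is allowed, is left open.

\subsection{Related works}
The closest result is due to Alberts, Xu and Ye \cite{AXY}. They study the metric given by the coupling $(X_\mu,X_\nu)$ under the name of Eldan's $0$-distance, and prove that it is topologically equivalent to $W_2$ on measures supported in a common compact set. Theorem \ref{t:stab} makes this equivalence quantitative, and Theorem \ref{t:instab} limits its strength in high dimension. Klartag and Lehec \cite{KL} use the same coupling, for exponential tilts of a log-concave measure, in their proof of the thin-shell conjecture. The dependence of $X_\mu$ on the noise is studied in \cite{MS} for semi-log-concave targets and Gaussian mixtures.

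For the deterministic counterpart of $X_\mu$, the Kim--Milman flow map, stability was proved in relative Fisher information in \cite{CPZ}, and then in relative entropy and in $W_2$ in \cite{CEP}. Both papers assume a pointwise upper bound on the Hessians of the smoothed log-densities of one of the targets. This forces the corresponding map to be Lipschitz, and excludes for instance targets with disconnected support. For Brenier maps, H\"older bounds for arbitrary bounded targets can be found in \cite{DM,WW} and the references therein.

On the negative side, El Alaoui, Montanari and Sellke \cite{EMS} rule out stable samplers for low temperature spin glasses. In their setting a small change of the Hamiltonian moves the target by a large Wasserstein distance, so that every transport map has to move. In Theorem \ref{t:instab} the targets are almost equal, and the instability is created by the dynamics. Random codebooks, which become visible within a narrow range of noise levels, have been used to prove lower bounds on the cost of diffusion sampling \cite{XP,KW}. We use the same threshold phenomenon, in the form of Wyner's wiretap codes \cite{Wyn}.

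\subsection{Proof strategy and organization of the paper}
The derivative of the drift in \eqref{e:sde} is the covariance $A_\mu$, for which there is no useful pointwise bound. In Section \ref{s:cov} we show that its integral along a trajectory, up to time $T$, is $O(\sqrt d\log T)$ outside an event of probability $O(1/T)$. The starting point is the classical equation for the trace of the covariance \cite{Eld}, which was applied to diffusion models in \cite{BDDD}.

In Section \ref{s:stab} we deduce Theorem \ref{t:stab}. As in \cite{CEP}, we combine Gr\"onwall's lemma, an entropy bound for the difference of the drifts, and early stopping. The regularity assumption is replaced by the bound along trajectories, in the spirit of \cite{CDL}.

In Section \ref{s:instab} we prove Theorem \ref{t:instab}. We construct a measure for which time splits into short windows, and in each window a new batch of bits passes from hidden to known. Within a window the relevant part of the dynamics is close to a product of many small blocks, each carrying one bit. A perturbation slightly biases the predictions of all these bits. The biases add up linearly, while the martingale increments available to remove them add up in square. Hence the two samplers can agree on all the bits only if the perturbation grows by a definite factor. The next batch reads the enlarged perturbation, and chaining these local estimates gives exponential growth.

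\subsection{Notation}
The operator and Hilbert--Schmidt norms are $\|\cdot\|$ and $\|\cdot\|_{\rm HS}$. The orthogonal projection onto a subspace $H$ is $\Pi_H$. The symbols $\nabla$ and $\Delta$ act on the variable $\theta$. We set $\sgn 0=1$. The letters $C,c$ denote positive absolute constants, whose values may change.

\section{Exponential integrability of the covariance}\label{s:cov}

In this section we collect the basic properties of the measures \eqref{e:tilt}, and we estimate their covariance along the solution of \eqref{e:sde}.

\subsection{Tilted averages and their first two derivatives}
Let $S$ be a finite set, and let $\pi$ be the law of a pair $(x,s)\in\R^k\times S$ such that $e^{\sca\theta x}$ is integrable for every $\theta$. Define $\pi_{t,\theta}$ as in \eqref{e:tilt}, and let $a$ and $A$ be the mean and covariance of $x$ under $\pi_{t,\theta}$.

\begin{lemma}\label{l:deriv}
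Let $f$ be bounded and measurable on the support of $\pi$, and let $g(t,\theta)=\int f\,\dd\pi_{t,\theta}$. Then $\nabla a=A$,
\[
\nabla g=\int(f-g)(x-a)\,\dd\pi_{t,\theta},\qquad \nabla^2g=\int(f-g)(x-a)^{\otimes2}\,\dd\pi_{t,\theta},
\]
and
\begin{equation}\label{e:backward}
\partial_tg+\sca{a}{\nabla g}+\tfrac12\Delta g=0 .
\end{equation}
\end{lemma}

\begin{proof}
The formulas for the derivatives follow by differentiating under the integral. The function $L_f=\int fe^{\sca\theta x-t|x|^2/2}\dd\pi$ satisfies $\partial_tL_f+\frac12\Delta L_f=0$. Since $g=L_f/L_1$ and $a=\nabla\log L_1$, this gives \eqref{e:backward}.
\end{proof}

We shall use the following standard description of the solutions of \eqref{e:sde}.

\begin{theorem}[see {\cite[Section 2]{KL}} and \cite{Mon}]\label{t:filter}
Let $\mu$ be compactly supported, and let $\theta$ solve \eqref{e:sde} with $\theta_0=h$. Then $X=\lim\theta_t/t$ exists almost surely and has law $\mu_{0,h}$, and
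\[
\theta_t=h+tX+\tilde B_t,
\]
where $\tilde B$ is a standard Brownian motion independent of $X$. The conditional law of $X$ given $\F_t$ is $\mu_{t,\theta_t}$.
\end{theorem}

\subsection{The covariance along a trajectory}

\begin{proposition}\label{p:cov}
For every $\mu\in\Prob(\Ball^d)$ and $T>0$,
\[
\E\exp\Bigl(\frac1{2\sqrt d}\int_0^T\|A_\mu(t,\theta^\mu_t)\|_{\rm HS}\,\dd t\Bigr)\leq2(1+T).
\]
\end{proposition}

\begin{proof}
Write $a_t=a_\mu(t,\theta_t^\mu)$, $A_t=A_\mu(t,\theta^\mu_t)$ and $q_t=\|A_t\|_{\rm HS}$. By Lemma \ref{l:deriv} and It\^o's formula, $\dd a_t=A_t\dd B_t$, and $\tr A_t+|a_t|^2=\int|x|^2\dd\mu_{t,\theta^\mu_t}$ is a martingale. Hence $\tr A_t+\int_0^tq_s^2\dd s$ is a martingale. Set
\[
V_t=\tr A_t+\frac d{1+t},\qquad b_t=\frac{\sqrt d}{1+t}.
\]
The drift of $V_t$ is $-(q_t^2+b_t^2)$. Since $\tr A_t\leq\sqrt d\,q_t$, we have $V_t\leq\sqrt d\,(q_t+b_t)$, and therefore
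\[
q_t^2+b_t^2\geq\frac{(q_t+b_t)^2}2\geq\frac{q_tV_t}{2\sqrt d}.
\]
Thus $V_t\exp\bigl(\frac1{2\sqrt d}\int_0^tq_s\dd s\bigr)$ is a nonnegative supermartingale. The result follows from $V_0\leq2d$ and $V_T\geq d/(1+T)$.
\end{proof}

\section{Stability of the Brownian transport map}\label{s:stab}

In this section we use Proposition \ref{p:cov} to control the effect of an error in the drift, and we prove Theorem \ref{t:stab}.

\subsection{Proof of Theorem \ref{t:stab}}
We rely on the next proposition, which is proved in Section \ref{s:proofpert}.

\begin{proposition}\label{p:pert}
Let $\mu\in\Prob(\Ball^d)$ and $T>0$. Suppose that $\hat\theta_0=0$ and $\dd\hat\theta_t=(a_\mu(t,\hat\theta_t)+e_t)\dd t+\dd B_t$, where the process $e$ is almost surely integrable on $[0,T]$. Then
\[
\P\Bigl(\sup_{t\leq T}|\hat\theta_t-\theta^\mu_t|\geq\frac1{10}\Bigr)\leq\frac2{1+T}+\P\Bigl(\int_0^T|e_t|\dd t\geq\frac{(1+T)^{-5\sqrt d}}{10}\Bigr).
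\]
\end{proposition}

\begin{proof}[Proof of Theorem \ref{t:stab}]
We may assume that $w=W_2(\mu,\nu)>0$. Put $\tau=w^{-2/(10\sqrt d+3)}$, so that the right-hand side of \eqref{e:stab} is $21\sqrt{d/\tau}$. This exceeds $2$ if $\tau<2$, so we assume $T:=\tau-1\geq1$.

We apply Proposition \ref{p:pert} with $\hat\theta=\theta^\nu$ and $e_t=(a_\nu-a_\mu)(t,\theta^\nu_t)$. By Girsanov's theorem, $\frac12\E\int_0^T|e_t|^2\dd t$ is the relative entropy of the law of $\theta^\nu$ with respect to that of $\theta^\mu$ on $[0,T]$. By Theorem \ref{t:filter}, these laws are the mixtures under $\nu$ and $\mu$ of the laws of $(tx+B_t)_{t\leq T}$. The relative entropy between the laws with drifts $y$ and $x$ is $T|x-y|^2/2$. Joint convexity of the relative entropy, applied to an optimal coupling of $\mu$ and $\nu$, gives
\[
\E\Bigl(\int_0^T|e_t|\dd t\Bigr)^2\leq T\,\E\int_0^T|e_t|^2\dd t\leq T^2w^2 .
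\]
By Markov's inequality,
\[
\P\bigl(|\theta^\nu_T-\theta^\mu_T|\geq1/10\bigr)\leq\frac2\tau+100\,\tau^{10\sqrt d+2}w^2=\frac{102}\tau .
\]
By Theorem \ref{t:filter}, both $X_\mu-\theta_T^\mu/T$ and $X_\nu-\theta^\nu_T/T$ have $L^2$ norm $\sqrt{d/T}$. Since $|X_\mu-X_\nu|\leq2$, we conclude that
\[
\E|X_\mu-X_\nu|^2\leq\frac{408}\tau+\Bigl(\frac1{10T}+2\sqrt{\frac dT}\Bigr)^2\leq\frac{408+9d}{\tau}\leq\frac{21^2d}\tau.\qedhere
\]
\end{proof}

\begin{remark}[Learned drifts]
Let $\hat a$ be bounded, measurable and uniformly Lipschitz in $\theta$, and suppose that $\E\int_0^T|\hat a-a_\mu|^2(t,\theta^\mu_t)\dd t\leq\eps^2$. Let $\hat\theta$ solve \eqref{e:sde} with drift $\hat a$, starting from $0$. By Girsanov's theorem and Pinsker's inequality, the laws of $\hat\theta$ and $\theta^\mu$ on $[0,T]$ are within $\eps/2$ in total variation. Proposition \ref{p:pert} then gives
\[
\P\Bigl(\sup_{t\leq T}|\hat\theta_t-\theta^\mu_t|\geq\frac1{10}\Bigr)\leq\frac2{1+T}+\frac\eps2+100(1+T)^{10\sqrt d+1}\eps^2 .
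\]
\end{remark}

\subsection{Proof of Proposition \ref{p:pert}}\label{s:proofpert}
If $|h|\leq1/10$, the density of $\mu_{t,\theta+h}$ with respect to $\mu_{t,\theta}$ is at most $e^{2|h|}\leq5/4$. A variance is the least mean square distance to a constant, so $A_\mu(t,\theta+h)\leq\frac54A_\mu(t,\theta)$ as quadratic forms. Integrating along a segment, we get
\begin{equation}\label{e:local}
|a_\mu(t,\theta+h)-a_\mu(t,\theta)|\leq\tfrac54\|A_\mu(t,\theta)\|\,|h|\qquad\text{for }|h|\leq1/10 .
\end{equation}
By Proposition \ref{p:cov} and Markov's inequality, outside an event of probability at most $2/(1+T)$,
\[
\int_0^T\|A_\mu(t,\theta^\mu_t)\|\,\dd t\leq4\sqrt d\,\log(1+T).
\]
Assume that this bound holds. Up to the first time at which $|\hat\theta_t-\theta^\mu_t|=1/10$, \eqref{e:local} and Gr\"onwall's lemma give
\[
|\hat\theta_t-\theta_t^\mu|\leq(1+T)^{5\sqrt d}\int_0^T|e_s|\dd s,\qquad t\leq T .
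\]
If the right-hand side is less than $1/10$, there is no such time in $[0,T]$. \qed

\section{Instability in high dimension}\label{s:instab}

In this section we prove Theorem \ref{t:instab}. The construction depends on a large integer $n$, the number of amplification steps, and on the parameters
\begin{equation}\label{e:param}
\eta=\frac1{3n},\quad \sigma=n^{-2},\quad\ell=n^4,\quad p=n^{17},\quad D=p\ell,\quad N=2nD,\quad\lambda=\frac1{100}.
\end{equation}
A quantity is called \emph{negligible} if its norm is at most $e^{-cn^2}$ for large $n$, and $\negl$ denotes any such quantity. This property is preserved by square roots and by multiplication by $n^C$.

\subsection{Codes and frames}
The first ingredient is a code which hides one bit at signal-to-noise ratio $\lambda$, and which can be decoded at the slightly larger ratio $\lambda'=\lambda(1+\eta/2)$. This is a wiretap code \cite{Wyn}. We include the classical random coding proof (see \cite{Hay,Cuf}) in order to record the error bounds. Below, $\Gamma$ denotes a standard Gaussian vector independent of everything else.

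\begin{lemma}\label{l:code}
For large $n$, there are disjoint sets $\Code_+,\Code_-\subset\{\pm1\}^\ell$ of equal size such that, if $V_\pm$ is uniform on $\Code_\pm$, the following hold.
\begin{enumerate}[\rm(i)]
\item For $0\leq s\leq\lambda$, the total variation distance between the laws of $\sqrt s\,V_++\Gamma$ and $\sqrt s\,V_-+\Gamma$ is negligible.
\item For $s\geq\lambda'$, there is a map $\R^\ell\to\Code_+\cup\Code_-$ which, for both signs, recovers $V_\pm$ from $\sqrt s\,V_\pm+\Gamma$ with negligible probability of error.
\item Distinct elements of $\Code_+\cup\Code_-$ differ in at least $\ell/4$ coordinates.
\end{enumerate}
\end{lemma}

\begin{proof}
One can decrease $s$ by adding independent noise and rescaling, so it suffices to treat $s=\lambda$ in (i) and $s=\lambda'$ in (ii). Let $V$ be uniform on $\{\pm1\}^\ell$. The density of the law of $\sqrt s\,v+\Gamma$ with respect to that of $\sqrt s\,V+\Gamma$ is $e^{i_s(v,\cdot)}$, where
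\[
i_s(v,y)=\sum_{k=1}^\ell\bigl(\sqrt s\,v_ky_k-\log\cosh(\sqrt s\,y_k)\bigr).
\]
In particular $\E e^{i_s(V,y)}=1$ for every $y$. The variable $i_s(v,\sqrt s\,v+\Gamma)$ is a $2\sqrt{s\ell}$-Lipschitz function of $\Gamma$. Its mean is $\ell I(s)$, where $I(0)=0$ and $I'(s)=\frac12\E[1-\tanh^2(s+\sqrt s\,\Gamma_1)]$, see \cite{GSV}. Hence $I(s)\leq s/2$, and $\gamma:=\ell(I(\lambda')-I(\lambda))/4\geq c\ell\eta$. Put $L=\ell I(\lambda)$. Since $\ell\eta^2=n^2/9$, Gaussian concentration shows that
\[
\P\bigl(i_\lambda(V,\sqrt\lambda V+\Gamma)>L+\gamma\bigr)\quad\text{and}\quad\P\bigl(i_{\lambda'}(V,\sqrt{\lambda'}V+\Gamma)\leq L+3\gamma\bigr)
\]
are negligible. Let each of $\Code_\pm$ be a list of $M=\lceil e^{L+2\gamma}\rceil$ independent copies of $V$.

The density of $\sqrt\lambda V_\pm+\Gamma$ with respect to the law of $\sqrt\lambda V+\Gamma$ is $M^{-1}\sum_{v\in\Code_\pm}e^{i_\lambda(v,y)}$. Split each term according to whether $i_\lambda\leq L+\gamma$ or not. For fixed $y$, the first parts are independent, with variance at most $e^{L+\gamma}$. The expected integral of each second part is the first probability above. The expected $L^1$ distance between the density and $1$ is therefore at most $e^{-\gamma/2}+\negl$.

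For (ii), we decode $y$ to an element $v$ of the code with $i_{\lambda'}(v,y)>L+3\gamma$. The transmitted element fails this test with negligible probability. By Markov's inequality, another element passes it with probability at most $2Me^{-L-3\gamma}\leq4e^{-\gamma}$.

Finally, by Hoeffding's inequality, the probability that two of the $2M$ vectors differ in fewer than $\ell/4$ coordinates is at most $(2M)^2e^{-\ell/8}\leq16\,e^{\ell/50-\ell/8}$. By Markov's inequality, some realization of the lists has all three properties.
\end{proof}

Given a vector $s\in\{\pm1\}^k$, an \emph{encoding} of $s$ is a random element of $(\R^\ell)^k$ whose blocks are drawn independently, with fresh randomness, the $b$-th one being uniform on $\Code_{s_b}$.

The second ingredient is a family of orthonormal systems, most of which see any given vector in many of their directions.

\begin{lemma}\label{l:frames}
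For large $n$, one can associate with each $\kappa\in\{\pm1\}^p$ orthonormal vectors $o_1^\kappa,\dots,o_p^\kappa\in\R^D$ with the following property. For every $u\in\R^D$, the inequality
\begin{equation}\label{e:frame}
\sum_{b=1}^p|\sca{o^\kappa_b}u|\geq\frac18\sqrt{\frac p\ell}\,|u|
\end{equation}
holds for all $\kappa$ outside a set of proportion at most $C/p$.
\end{lemma}

\begin{proof}
Choose the $2^p$ systems independently with the rotation invariant law. For a unit vector $u$, the sum in \eqref{e:frame} has the law of $\sum_{b\leq p}|\Gamma_b|/|\Gamma|$, with $\Gamma\in\R^D$. By Chebyshev's inequality it is at least $p/(4\sqrt D)=\frac14\sqrt{p/\ell}$, except with probability $C_0/p$ for an absolute constant $C_0$. By Hoeffding's inequality, the proportion of $\kappa$ violating this bound exceeds $(C_0+1)/p$ with probability at most $\exp(-2^{p+1}/p^2)$. We take a union bound over a $\frac1{8\sqrt\ell}$-net of the unit sphere with at most $(24\sqrt\ell)^D$ points. The result follows because the sum is $\sqrt p$-Lipschitz in $u$.
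\end{proof}

We also fix a map $\omega:\{\pm1\}^N\to\{\pm1\}^{16N}$ such that images of distinct points differ in at least $4N$ coordinates. The Gilbert--Varshamov greedy construction provides one, since a Hamming ball of radius $4N$ contains a proportion at most $e^{-2N}<2^{-N}$ of $\{\pm1\}^{16N}$.

\subsection{Construction of the measures}
We work in the orthogonal sum $H_0\oplus\dots\oplus H_{2n+1}$, where $H_j=(\R^\ell)^p=\R^D$ for $j\leq2n$ and $H_{2n+1}=(\R^\ell)^{16N}$. Its dimension satisfies $d_n\leq17N\ell=34n^{26}$. Set $t_0=0$ and
\[
t_j=\lambda(1+\eta)^j,\qquad\beta_j=(1+\eta)^{-(j-1)/2}\qquad(1\leq j\leq2n+1).
\]
Then $2/3\leq\beta_j\leq1$, $t_j\leq1/30$, $t_j-t_{j-1}\leq\eta$ for $j\geq2$, and
\begin{equation}\label{e:snr}
\beta_j^2t_{j-1}\leq\lambda,\qquad\beta_j^2t_j=\lambda(1+\eta).
\end{equation}
For $h\in H_0$ with $|h|\leq1$, let $P_h$ be the joint law of the following variables.
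\begin{itemize}
\item Independent Gaussian vectors $G_m\in H_{2m-2}$, $1\leq m\leq n+1$, with covariance $\sigma^2\,\mathrm{Id}$. They are centered, except that $G_1$ has mean $\sigma^2h$.
\item Independent uniform \emph{keys} $\kappa_1,\dots,\kappa_n\in\{\pm1\}^p$, independent of the $G_m$.
\item \emph{Bits} $s_{m,b}$, for $m\leq n$ and $b\leq p$. Given the previous variables they are independent, with
\[
P_h(s_{m,b}=\pm1\mid G,\kappa)=\tfrac12\pm\tfrac14\sgn\sca{o_b^{\kappa_m}}{G_m}.
\]
\item \emph{Words} $Z_j\in H_j$. For $m\leq n$, $Z_{2m-1}$ is an encoding of $\kappa_m$, and $Z_{2m}$ is an encoding of $s_m=(s_{m,b})_b$. The last word $Z_{2n+1}$ is an encoding of $\omega(Z_1,\dots,Z_{2n})$.
\item An independent standard Brownian motion $\tilde B$.
\end{itemize}
We put
\begin{equation}\label{e:X}
X=\sum_{m=1}^{n+1}G_m+\sum_{j=1}^{2n+1}\beta_jZ_j,\qquad\theta_t=h+tX+\tilde B_t .
\end{equation}
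Let $\bar P_h$ be $P_h$ conditioned on the event that all coordinates of all the $G_m$ lie in $[-1/2,1/2]$. The complement of this event has negligible probability. Under $\bar P_h$ we have $|X|\leq R:=\frac32\sqrt{d_n}$. Moreover $Z_j$ is the vector of signs of $\Pi_{H_j}X$, so that $X$ determines the words, keys, bits and Gaussian vectors.

Let $\mu$ be the law of $X$ under $\bar P_0$, and write $a=a_\mu$. The density of $\bar P_h$ with respect to $\bar P_0$ is proportional to $e^{\sca h{G_1}}=e^{\sca hX}$, so $X$ has law $\mu_{0,h}$ under $\bar P_h$. By Theorem \ref{t:filter}, the process $\theta$ of \eqref{e:X} has under $\bar P_h$ the law of the solution of \eqref{e:sde} started at $h$, and $a(t,\theta_t)=\E_{\bar P_h}[X\mid\theta_t]$.

\subsection{Proof of Theorem \ref{t:instab}}
Fix $h_*\in H_0$ with $|h_*|=2^{-n}$, and let $\nu=\mu_{0,h_*}$. Let $\theta$ and $\theta'$ solve \eqref{e:sde}, with the same drift $a$ and the same $B$, starting from $0$ and $h_*$ respectively. Since $a_\nu(t,\cdot)=a(t,\cdot+h_*)$, we have $\theta=\theta^\mu$ and $\theta'=\theta^\nu+h_*$. We write $Z_j,\kappa_m,s_m$ for the variables determined by $X_\mu$, and we use primes for those determined by $X_\nu$. Set
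\[
\Omega=\{Z_j=Z'_j\text{ for all }j\leq2n\},\qquad r_m=|\Pi_{H_{2m}}(\theta'_{t_{2m}}-\theta_{t_{2m}})|\quad(0\leq m\leq n).
\]
The theorem is a consequence of the following amplification estimate, which is proved in Section \ref{s:proofamp}.

\begin{proposition}\label{p:amp}
For large $n$ and $1\leq m\leq n$,
\[
\P\bigl(\Omega\cap\{r_{m-1}\geq2^{-n}\}\cap\{r_m<4r_{m-1}\}\bigr)\leq C/n^2 .
\]
\end{proposition}

\begin{proof}[Proof of Theorem \ref{t:instab}]
We have $r_0=2^{-n}$. If $\Omega$ occurred but none of the $n$ events in Proposition \ref{p:amp} did, we would get $r_n\geq2^n$. This is impossible for large $n$, because $|a|\leq R$ implies $r_n\leq1+R$. Hence $\P(\Omega)\leq C/n$.

Outside $\Omega$, the words $Z_{2n+1}$ and $Z'_{2n+1}$ encode vectors which differ in at least $4N$ places. By Lemma \ref{l:code}(iii), the words themselves differ in at least $N\ell$ coordinates. Since $R^2\leq\frac{153}4N\ell$,
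\[
|X_\mu-X_\nu|^2\geq4\beta_{2n+1}^2N\ell\geq\frac{16}9N\ell\geq\frac{R^2}{25}.
\]
On the other hand $|\log(\dd\nu/\dd\mu)|\leq2R2^{-n}$, so $|\dd\nu/\dd\mu-1|\leq4R2^{-n}$.

We now push both measures forward by $x\mapsto x/R$. By Brownian scaling, the new pair of transport maps has the law of $(X_\mu,X_\nu)/R$. On the unit ball, $W_2^2$ is at most four times the total variation distance, hence at most $8R2^{-n}$. Both quantities in \eqref{e:close} are thus at most $e^{-n/3}$ for large $n$. Given a large $d$, we take $n=\lfloor(d/34)^{1/26}\rfloor$ and embed $\R^{d_n}$ in $\R^d$. The additional coordinates of $B$ do not affect the maps, and \eqref{e:close} and \eqref{e:far} follow.
\end{proof}

\subsection{Proof of Proposition \ref{p:amp}}\label{s:proofamp}
We first show that at any time the earlier words may be treated as known and the later ones may be ignored. This reduces each step to a local model with a product structure.

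\subsubsection{Earlier and later words}
Let $j\geq1$ and $t\geq t_j$. Under $P_h$, the vector $\Pi_{H_j}\theta_t/t$ is $\beta_jZ_j$ plus an independent isotropic Gaussian vector of variance at most $\sigma^2+1/t_j$ per coordinate. By \eqref{e:snr}, the signal-to-noise ratio is at least $\lambda(1+\eta)/(1+\sigma^2)\geq\lambda'$. Lemma \ref{l:code}(ii), applied to each block, gives a word $\hat Z_j$ which is a function of $\theta_t$ and satisfies
\begin{equation}\label{e:decode}
\bar P_h(\hat Z_j\neq Z_j)=\negl .
\end{equation}

For $0\leq j\leq2n$, let $Q_h^j$ be obtained from $P_h$ by replacing each word $Z_k$ with $k>j$ by an independent encoding of $(1,\dots,1)$. We define $X$ and $\theta$ by \eqref{e:X} with the new words. Write $Z_{\leq j}=(Z_1,\dots,Z_j)$.

\begin{lemma}\label{l:decouple}
Let $0\leq i\leq j\leq2n$ and $t\in[t_i,t_j]$. The following hold uniformly in $i,j,t$ and $h$.
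\begin{enumerate}[\rm(i)]
\item The laws of $(G,\kappa,s,Z_{\leq j},\theta_t)$ under $\bar P_h$ and $Q^j_h$ are at negligible total variation distance.
\item Let $\Phi$ be a vector-valued function of $(G,\kappa,s,Z_{\leq j})$, and let
$F(\theta_t,Z_{\leq i})=\E_{Q_h^j}[\Phi\mid\theta_t,Z_{\leq i}]$. If $|\Phi|\leq n^C(1+|G|)$ and $|F(\theta,\cdot)|\leq n^C(1+|\theta|)$, then
\[
\E_{\bar P_h}\bigl|\E_{\bar P_h}[\Phi\mid\theta_t]-F(\theta_t,Z_{\leq i})\bigr|=\negl .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Passing from $\bar P_h$ to $P_h$ has negligible cost. We then replace the words one at a time, starting with $Z_{2n+1}$. When $Z_k$ is replaced, condition on $G,\kappa,s$, the other words, and the components of $\tilde B$ orthogonal to $H_k$. Up to a known translation and the factor $\sqrt t$, the blocks of $\Pi_{H_k}\theta_t$ are independent vectors of the form $\beta_k\sqrt t\,V_\pm+\Gamma$. As $t\leq t_{k-1}$, we have $\beta_k^2t\leq\lambda$. Lemma \ref{l:code}(i) applies to each block, and there are at most $n^C$ blocks in total.

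(ii) Let $\hat F=F(\theta_t,\hat Z_{\leq i})$, which is a function of $\theta_t$. Choose a unit vector $v=v(\theta_t)$ in the direction of $\E_{\bar P_h}[\Phi\mid\theta_t]-\hat F$. All the variables below have second moment at most $n^C$ under both measures. By the Cauchy--Schwarz inequality and \eqref{e:decode}, $\E_{\bar P_h}|\hat F-F(\theta_t,Z_{\leq i})|$ is negligible. Using (i) in the same way, we obtain
\[
\E_{\bar P_h}\bigl|\E_{\bar P_h}[\Phi\mid\theta_t]-\hat F\bigr|=\E_{\bar P_h}\sca{\Phi-\hat F}v=\E_{Q^j_h}\sca{\Phi-F(\theta_t,Z_{\leq i})}v+\negl .
\]
The last expectation vanishes by the definition of $F$.
\end{proof}

\subsubsection{The local model}
Fix $m$ and abbreviate
\[
H=H_{2m-2},\qquad K=H_{2m-2}\oplus H_{2m},\qquad(T_0,T_1,T_2)=(t_{2m-2},t_{2m-1},t_{2m}).
\]
Let $o_b=o_b^{\kappa_m}\in H$ and $x_0=\beta_{2m-2}Z_{2m-2}$, with $x_0=0$ if $m=1$. Let $\pi$ be the conditional law of $(\Pi_KX,s_m)$ given $Z_{\leq2m-1}$ under $P_0$. It depends only on $x_0$ and $\kappa_m$. We denote by $\tilde a(t,\theta)\in K$ and $g_b(t,\theta)$ the means of $\Pi_KX$ and $s_{m,b}$ under $\pi_{t,\Pi_K\theta}$.

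The important feature of the next lemma is that the bound on the Hessian does not depend on the number $p$ of blocks.

\begin{lemma}\label{l:blocks}
For all $t\geq0$ and all $\theta$, the matrix $\nabla\tilde a$ is positive semidefinite, $\|\nabla\tilde a\|\leq3\ell$ and $\|\Pi_H\nabla\tilde a\|\leq3$. For any signs $\eps_b$, the function $g=\sum_{b\leq p}\eps_bg_b$ satisfies
\[
|\nabla g|\leq p\sqrt{3\ell},\qquad\|\nabla^2g\|\leq6\ell,\qquad\partial_tg+\sca{\tilde a}{\nabla g}+\tfrac12\Delta g=0 .
\]
\end{lemma}

\begin{proof}
Let $\xi_b=\sca{o_b}{G_m}$, and let $\zeta_b\in\R^\ell$ be the $b$-th block of $\beta_{2m}Z_{2m}+G_{m+1}$. The vectors $G_m$ and $G_{m+1}$ are isotropic Gaussian and the $o_b$ are orthonormal. So under $\pi$ the triples $(\xi_b,\zeta_b,s_{m,b})$ are independent of each other, and of the component of $G_m$ orthogonal to all the $o_b$. Tilting preserves this product structure, and the last component remains Gaussian with variance at most $\sigma^2$ in every direction.

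After tilting, the density of $\xi_b$ is a Gaussian density of variance at most $\sigma^2$, multiplied by a function whose values are within a factor $3$ of each other. Hence its variance is at most $3\sigma^2$. The vector $\zeta_b$ is the sum of a constant, of $\beta_{2m}/(1+\sigma^2t)$ times a random element of $\{\pm1\}^\ell$, and of an independent Gaussian vector with covariance at most $\sigma^2\,\mathrm{Id}$. Hence its covariance has norm at most $2\ell$. The covariance $A_b$ of $(\xi_b,\zeta_b)$ therefore has norm at most $3\ell$.

By Lemma \ref{l:deriv}, $\nabla\tilde a$ is a block diagonal covariance matrix, with $\|\nabla\tilde a\|\leq3\ell$ and $\|\Pi_H\nabla\tilde a\,\Pi_H\|\leq3\sigma^2$. It follows that $\|\Pi_H\nabla\tilde a\|\leq3\sigma\sqrt\ell=3$. The same lemma gives the equation for $g$, as well as $|\nabla g_b|\leq\sqrt{3\ell}$ and $-2A_b\leq\nabla^2g_b\leq2A_b$. The function $g_b$ depends only on the variables of the $b$-th block, so $\nabla^2g$ is block diagonal and has norm at most $6\ell$.
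\end{proof}

In particular $|\tilde a(t,\theta)|\leq n^C(1+|\theta|)$, since tilting by $e^{-t|x|^2/2}$ does not increase the mean of $|x|$. Let $\mathcal N$ be the standard normal distribution function, and put
\[
\psi(y)=\mathcal N\Bigl(\frac{\sigma y}{\sqrt{1+\sigma^2T_1}}\Bigr)-\frac12,\qquad y_b=\sca{o_b}{\theta_{T_1}-T_1x_0}.
\]

\begin{lemma}\label{l:approx}
Outside an event of negligible $\bar P_h$-probability, for all $b\leq p$,
\begin{gather}
\int_{T_0}^{T_1}\Bigl|\Pi_Ha(t,\theta_t)-x_0-\frac{\sigma^2(\Pi_H\theta_t-tx_0)}{1+\sigma^2t}\Bigr|\dd t=\negl,\label{e:keywindow}\\
\int_{T_1}^{T_2}|\Pi_Ka(t,\theta_t)-\tilde a(t,\theta_t)|\,\dd t=\negl,\label{e:bitwindow}\\
g_b(T_1,\theta_{T_1})=\psi(y_b)+\negl,\qquad g_b(T_2,\theta_{T_2})=s_{m,b}+\negl,\qquad|y_b|\leq1/\sigma.\label{e:ends}
\end{gather}
\end{lemma}

\begin{proof}
We apply Lemma \ref{l:decouple}(ii) four times. In each case $F$ does not depend on $h$, because the tilt of the law of $G_1$ by $h$ is included in $\theta_t$.
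\begin{itemize}
\item Take $(i,j)=(2m-2,2m-1)$ and $\Phi=\Pi_HX=x_0+G_m$. Under $Q_h^{j}$, the pair $(G_m,\Pi_H\tilde B)$ is independent of $Z_{\leq2m-1}$ and of the components of $\theta_t$ orthogonal to $H$. The conditional law of $G_m$ is thus Gaussian, with mean $\sigma^2(\Pi_H\theta_t-tx_0)/(1+\sigma^2t)$ and covariance $\sigma^2(1+\sigma^2t)^{-1}\mathrm{Id}$.
\item Take $i=j=2m-1$ and $\Phi=s_{m,b}$. The conditional law of $G_m$ is the same, and $o_b$ is now known. Hence $F$ is the conditional mean of $\frac12\sgn\sca{o_b}{G_m}$, which is $\psi(y_b)$.
\item Take $(i,j)=(2m-1,2m)$ and $\Phi=(\Pi_KX,s_m)$. Under $Q_h^{j}$ and given $Z_{\leq2m-1}$, the pair $(\Phi,\Pi_K\tilde B)$ is independent of the components of $\theta_t$ orthogonal to $K$. By Bayes' formula, $F=(\tilde a,(g_b)_b)$.
\item Take $i=j=2m$ and $\Phi=s_m$. Then $F=s_m$, as $Z_{2m}$ determines $s_m$.
\end{itemize}
The first and third cases show that the integrals in \eqref{e:keywindow} and \eqref{e:bitwindow} have negligible expectation. Comparing the third case with the second at time $T_1$, and with the fourth at time $T_2$, gives the same for the errors in \eqref{e:ends}. We conclude by Markov's inequality. Finally, under $P_h$ and given $\kappa_m$, the variable $y_b=\sca{o_b}{h+T_1G_m+\tilde B_{T_1}}$ is Gaussian, with mean in $[-2,2]$ and variance at most $1$. So $|y_b|>n^2$ has negligible probability.
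\end{proof}

\subsubsection{End of the proof of Proposition \ref{p:amp}}
We return to the coupled solutions $\theta$ and $\theta'$. Put
\[
r=r_{m-1},\qquad u_t=\Pi_H(\theta'_t-\theta_t),\qquad w_t=\Pi_K(\theta'_t-\theta_t),
\]
so that $|u_{T_0}|=r$. Let $\mathcal E$ be the part of the event in Proposition \ref{p:amp} on which, in addition:
\begin{enumerate}[\rm(a)]
\item the conclusions of Lemma \ref{l:approx} hold for both $\theta$ and $\theta'$;
\item the words $\hat Z_{\leq2m-1}$ decoded from $\theta_{T_1}$ are equal to $Z_{\leq2m-1}$;
\item inequality \eqref{e:frame} holds for $\kappa=\kappa_m$ and $u=u_{T_0}$.
\end{enumerate}
Conditions (a) and (b) fail with negligible probability. For (c), note that under $Q_0^{2m-2}$ the key $\kappa_m$ is uniform and independent of $\theta_{T_0}$. By Lemma \ref{l:decouple}(i), the expected total variation distance between the uniform law and the conditional law of $\kappa_m$ given $\theta_{T_0}$ is negligible. By Theorem \ref{t:filter}, this is also its conditional law given $\F_{T_0}$. Since $u_{T_0}$ is $\F_{T_0}$-measurable, Lemma \ref{l:frames} shows that (c) fails with probability at most $C/p$.

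It therefore suffices to prove that $\P(\mathcal E)\leq C/n^2$. On $\mathcal E\subset\Omega$ the two solutions have the same local model. Also $r\geq2^{-n}$ there, so negligible terms are $o(r)$.

\smallskip
\emph{Step 1: on $\mathcal E$ the perturbation stays of order $r$.}
By \eqref{e:keywindow}, on $[T_0,T_1]$ we have $\dot u_t=\sigma^2u_t/(1+\sigma^2t)$ up to an error which is negligible in $L^1(\dd t)$. Hence
\begin{equation}\label{e:uT1}
u_{T_1}=\frac{1+\sigma^2T_1}{1+\sigma^2T_0}\,u_{T_0}+\negl,
\end{equation}
and in particular $|u_{T_1}|\leq2r$. By \eqref{e:bitwindow}, on $[T_1,T_2]$ we have $\dot w_t=\tilde a(t,\theta'_t)-\tilde a(t,\theta_t)$ up to an error of the same kind. Let $\Lambda=\sup_{[T_1,T_2]}|w_t|$. Since $\nabla\tilde a\geq0$, the main term has nonnegative scalar product with $w_t$, and so $\Lambda\leq|w_{T_2}|+\negl$. Since $\|\Pi_H\nabla\tilde a\|\leq3$, we also have $|u_{T_2}|\leq2r+3\eta\Lambda+\negl$. Finally $|w_{T_2}|\leq|u_{T_2}|+r_m$ and $r_m<4r$. Thus $\Lambda\leq6r+3\eta\Lambda+\negl$, which for large $n$ gives
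\begin{equation}\label{e:small}
\sup_{[T_1,T_2]}|w_t|\leq7r .
\end{equation}

\smallskip
\emph{Step 2: on $\mathcal E$ a much larger bias disappears.}
Let $\eps_b=\sgn\sca{o_b}{u_{T_1}}$, $g=\sum_b\eps_bg_b$, and
\[
Y_t=g(t,\theta'_t)-g(t,\theta_t).
\]
We have $y'_b-y_b=\sca{o_b}{u_{T_1}}$, and $\psi'\geq c\sigma$ on $[-1/\sigma,1/\sigma]$. By \eqref{e:ends}, \eqref{e:uT1} and (c),
\[
Y_{T_1}\geq c\sigma\sum_{b=1}^p|\sca{o_b}{u_{T_1}}|-\negl\geq c\sigma\sqrt{\frac p\ell}\;r .
\]
On $\Omega$ we have $s'_m=s_m$, so $Y_{T_2}$ is negligible by \eqref{e:ends}. Therefore
\begin{equation}\label{e:drop}
|Y_{T_2}-Y_{T_1}|\geq c\sigma\sqrt{p/\ell}\;r .
\end{equation}

\smallskip
\emph{Step 3: these two facts are unlikely to hold together.}
From now on we define $o_b$, $\tilde a$, $\eps_b$, $g$ and $Y$ on the whole probability space using the words $\hat Z_{\leq2m-1}$ decoded from $\theta_{T_1}$. By (b) this changes nothing on $\mathcal E$, and the function $g$ is now $\F_{T_1}$-measurable. Consider the stochastic integral
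\[
\mathcal M=\int_{T_1}^{T_2}\mathbf 1_{\{|w_t|\leq7r\}}\,\sca{\nabla g(t,\theta'_t)-\nabla g(t,\theta_t)}{\dd B_t}.
\]
The function $g$ depends on $\theta$ only through $\Pi_K\theta$, and $\|\nabla^2g\|\leq6\ell$ by Lemma \ref{l:blocks}. It\^o's isometry gives
\[
\E[\mathcal M^2\mid\F_{T_1}]\leq\eta\,(42\,\ell r)^2 .
\]
By It\^o's formula and the equation for $g$ in Lemma \ref{l:blocks},
\[
\dd g(t,\theta_t)=\sca{\nabla g}{\dd B_t}+\sca{\nabla g}{\Pi_Ka-\tilde a}\,\dd t,
\]
and the same holds for $\theta'$. On $\mathcal E$, the two drift terms have negligible integrals over $[T_1,T_2]$ by \eqref{e:bitwindow} and the bound on $|\nabla g|$, and the indicator in $\mathcal M$ equals $1$ by \eqref{e:small}. Hence $\mathcal M=Y_{T_2}-Y_{T_1}+\negl$ almost surely on $\mathcal E$, and \eqref{e:drop} gives $|\mathcal M|\geq c\sigma\sqrt{p/\ell}\,r>0$ there. Since $r$ is $\F_{T_1}$-measurable, the conditional Chebyshev inequality and \eqref{e:param} yield
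\[
\P(\mathcal E)\leq\frac{C\eta\,\ell^3}{\sigma^2p}\leq\frac C{n^2}.
\]
This proves Proposition \ref{p:amp}, and completes the proof of Theorem \ref{t:instab}. \qed

\begin{thebibliography}{99}

\bibitem{AXY} T. Alberts, Y. Xu and Q. Ye, \emph{Joint stochastic localization and applications}, arXiv:2505.13410.

\bibitem{BDDD} J. Benton, V. De Bortoli, A. Doucet and G. Deligiannidis, \emph{Nearly $d$-linear convergence bounds for diffusion models via stochastic localization}, ICLR, 2024.

\bibitem{CEP} S. Chewi, K. Eichinger and A.-A. Pooladian, \emph{Near-Lipschitz stability of the Kim--Milman flow map}, arXiv:2606.23383.

\bibitem{CPZ} S. Chewi, A.-A. Pooladian and M. S. Zhang, \emph{Stability of the Kim--Milman flow map}, arXiv:2511.01154.

\bibitem{CDL} G. Crippa and C. De Lellis, \emph{Estimates and regularity results for the DiPerna--Lions flow}, J. Reine Angew. Math. 616 (2008).

\bibitem{Cuf} P. Cuff, \emph{Distributed channel synthesis}, IEEE Trans. Inform. Theory 59 (2013).

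\bibitem{DM} A. Delalande and Q. M\'erigot, \emph{Quantitative stability of optimal transport maps under variations of the target measure}, Duke Math. J. 172 (2023).

\bibitem{EMS} A. El Alaoui, A. Montanari and M. Sellke, \emph{Sampling from the Sherrington--Kirkpatrick Gibbs measure via algorithmic stochastic localization}, arXiv:2203.05093.

\bibitem{Eld} R. Eldan, \emph{Thin shell implies spectral gap up to polylog via a stochastic localization scheme}, Geom. Funct. Anal. 23 (2013).

\bibitem{Fol} H. F\"ollmer, \emph{An entropy approach to the time reversal of diffusion processes}, in Stochastic Differential Systems, Lect. Notes Control Inf. Sci. 69, Springer, 1985.

\bibitem{GVSPM} K. Georgiev, J. Vendrow, H. Salman, S. M. Park and A. Madry, \emph{The journey, not the destination: how data guides diffusion models}, arXiv:2312.06205.

\bibitem{GSV} D. Guo, S. Shamai and S. Verd\'u, \emph{Mutual information and minimum mean-square error in Gaussian channels}, IEEE Trans. Inform. Theory 51 (2005).

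\bibitem{Hay} M. Hayashi, \emph{General nonasymptotic and asymptotic formulas in channel resolvability and identification capacity and their application to the wiretap channel}, IEEE Trans. Inform. Theory 52 (2006).

\bibitem{KL} B. Klartag and J. Lehec, \emph{Thin-shell bounds via parallel coupling}, arXiv:2507.15495.

\bibitem{KW} Y. Kou and Y. Wang, \emph{Lower bounds for parallel diffusion sampling}, arXiv:2610.09166.

\bibitem{MS} D. Mikulincer and Y. Shenfeld, \emph{The Brownian transport map}, Probab. Theory Related Fields 190 (2024); arXiv:2111.11521.

\bibitem{Mon} A. Montanari, \emph{Sampling, diffusions, and stochastic localization}, arXiv:2305.10690.

\bibitem{WZP} B. Wang, J. A. Zavatone-Veth and C. Pehlevan, \emph{A random matrix theory perspective on the consistency of diffusion models}, arXiv:2602.02908.

\bibitem{WW} S. Wang and X. Wang, \emph{One-third H\"older stability of optimal transport maps from log-concave sources}, arXiv:2611.05534.

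\bibitem{Wyn} A. D. Wyner, \emph{The wire-tap channel}, Bell System Tech. J. 54 (1975).

\bibitem{XP} Z. Xun and E. Price, \emph{Query lower bounds for diffusion sampling}, arXiv:2604.10857.

\end{thebibliography}
\end{document}
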